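\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xh}{\widehat X}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Adaptive order 1 for SDEs with monotone drift]{Adaptive strong order 1 for SDEs with singular monotone drift in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong approximation of stochastic differential equations (SDEs) in $\R^d$ with additive noise. The drift is the sum of a one-sided Lipschitz mapping of polynomial growth and the negative subdifferential of a convex function. It need not be continuous, and the convex function may grow arbitrarily fast or take the value $\infty$. This covers dense sets of discontinuities, reflection in arbitrary convex domains and singular repulsive interactions. We construct a method that uses $n$ sequential evaluations of the driving Brownian motion on average and has an $L_p$-error of at most $(d+K+\log n)^c/n$. Here $K$ bounds the size of the data and $c$ does not depend on $d$, $K$ or $n$. Thus the optimal rate for the whole class is $1$, up to a logarithmic factor, and the number of evaluations needed is polynomial in the dimension. To our knowledge, the best rate in the literature for general convex potentials or general convex domains is $1/4$.
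\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. This article deals with the equation
\begin{equation}\label{sde}
\begin{aligned}
dX_t &\in \bigl(\mu(X_t)-\partial V(X_t)\bigr)\,dt+dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
where $x_0\in\R^d$, $\mu\colon\R^d\to\R^d$ is measurable and $\partial V$ is the subdifferential of a convex function $V$. We ask how many evaluations of $W$ are needed to approximate $X_1$ in $L_p$ to a given accuracy. For $\kappa\ge0$, $\beta\ge1$ and $K\ge2$ we use the following assumptions.
\begin{itemize}
\item[($\mu$1)] $\langle x-y,\mu(x)-\mu(y)\rangle\le\kappa|x-y|^2$ for all $x,y\in\R^d$.
\item[($\mu$2)] $|\mu(x)|\le K(1+|x|)^\beta$ for all $x\in\R^d$.
\item[(V)] $V\colon\R^d\to[0,\infty]$ is convex and lower semicontinuous, $V(x)\le K$ for $|x|\le 1/K$, $V(x_0)\le K$ and $|x_0|\le K$.
\end{itemize}
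The bounds in (V) are only a normalization. Every lower semicontinuous convex function that is finite at $x_0$ and on some open set satisfies them for some $K$, after shifting the origin and moving the gradient of an affine minorant into $\mu$. The class therefore contains all equations with a one-sided Lipschitz drift of polynomial growth, Langevin equations with arbitrary convex potentials, normally reflected Brownian motion in any closed convex set with nonempty interior, and Dyson's Brownian motion with any positive coupling constant, started from distinct points.

For an irregular drift, the choice of the evaluation sites matters. For scalar SDEs with a piecewise smooth drift, methods with fixed sites cannot in general do better than the rate $3/4$, see \cite{MGY23,E24}; this applies already to $V(x)=|x|$. Building on the step size control of \cite{NSS19}, Yaroslavtseva \cite{Y22} showed that sequentially chosen sites give the rate $1$ for such equations. This is the optimal rate for smooth equations, see \cite{MG04,HHMG19}. Her method takes small steps near the finitely many discontinuities, which it removes by a transformation. In higher dimensions, the rate $3/4-$ is known for discontinuities along a smooth hypersurface \cite{R25}. The rate $1/2-$ is known for bounded measurable drifts, and $(1+s)/2-$ for additive noise and bounded drifts of Sobolev regularity $s<1$, see \cite{DGL23}.

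Less is known if one has monotonicity but no such structure. For multivalued equations, in particular for nonsmooth convex potentials, the backward Euler scheme is shown to have rate at least $1/4$ in \cite{EKKL22}. For reflection in a general convex domain the projected Euler scheme has rate at least $1/4$, and for polyhedra $1/2$, both up to logarithms, see \cite{P95,S01}. Higher rates for singular drifts have been proven under integrability or Lyapunov conditions on derivatives of the drift, see e.g.~\cite{NS14,JM26}, and for special scalar equations. In particular, Li, Qiao and Zhang \cite{LQZ26} recently determined the adaptive rates for the Cox-Ingersoll-Ross process. With increasing evaluation sites the rate is $1$ exactly if the Feller index is at least $1/2$. This is the range in which the square root of the process solves an equation of type \eqref{sde}.

These results raise the question whether the rate $1$ depends on the special form of the singularities. We show that for additive noise monotonicity is enough. Under ($\mu$1), ($\mu$2) and (V) there is, for all $p\in[1,\infty)$ and $n\in\N$, an approximation $\Xh$ that uses on average at most $n$ evaluations of $W$, at increasing sites, such that
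\begin{equation}\label{main}
\EE\bigl[|X_1-\Xh|^p\bigr]^{1/p}\le\frac{(d+K+\log n)^c}{n},
\end{equation}
where $c$ depends only on $\kappa$, $\beta$ and $p$. See Theorem~\ref{Thm2} and Corollary~\ref{Cor1}. The exponent of $n$ is optimal, and by \cite{E24} it cannot be reached with fixed sites.

The method estimates the current state by its conditional expectation and selects the next step size from the size and the local oscillation of the drift there. We bound its error by the Gaussian Poincar\'e inequality for the unobserved Brownian bridges. This reduces the problem to the regularity in time of the Jacobian of the flow. The main new ingredient is an entropy estimate for matrix-valued densities, Proposition~\ref{prop1}, which controls this regularity however singular $V$ is.

The result has the following limits. As in \cite{Y22}, cost means the number of evaluations of $W$. We do not bound the arithmetic cost of the conditional expectations, so \eqref{main} is a statement on information complexity rather than on a practical scheme. The noise is additive and ($\mu$1) excludes upward jumps, so the scalar theorem of \cite{Y22} is not a special case. We do not know whether the logarithmic factor can be removed.

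Section~\ref{Not} fixes the notation. In Section~\ref{Smooth} we define the method for smooth coefficients and state bounds that do not involve the second derivatives of $V$, see Theorem~\ref{Thm1}. In Section~\ref{General} we deduce the general case by regularization. Theorem~\ref{Thm1} is proven in Section~\ref{Proofs}.

\section{Notation}\label{Not}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors and of matrices, $\|\cdot\|$ for the operator norm, and $\|Y\|_p=\EE[|Y|^p]^{1/p}$. By $B(x,r)$ we denote the closed ball. A mapping $G\colon\R^d\to\R^d$ is monotone if $\langle x-y,G(x)-G(y)\rangle\ge0$ for all $x,y$. We put
\[
\osc(G,E)=\sup_{x,y\in E}|G(x)-G(y)|.
\]
The heat semigroup is $P_tf(x)=\EE[f(x+W_t)]$, and $\gamma_t$ is the density of $W_t$. For a continuous matrix-valued function $F$ on an interval $I$ of length $h$ let
\[
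\var_I(F)=\min_a\int_I|F_s-a|^2\,ds=\frac1h\iint_{s,t\in I,\ s\le t}|F_t-F_s|^2\,ds\,dt.
\]

An adaptive method evaluates the vector $W_t$ at finitely many sites $t\in[0,1]$. Each site, the decision to stop and the output are measurable functions of the values observed before. The number of evaluations is denoted by $N$.

Throughout, $m\ge2$ is an integer and
\[
\eps=2^{-m},\qquad L=d+K+m.
\]
Unless stated otherwise, $c$ denotes positive constants that depend only on $\kappa$ and $\beta$ and may change from line to line. Since $L\ge5$, constant factors can be absorbed into $L^c$.

\section{An adaptive method for SDEs with smooth monotone drift}\label{Smooth}

In this section we assume ($\mu$1), ($\mu$2), (V) and
\begin{itemize}
\item[(S)] $\mu$ and $V$ are infinitely differentiable on $\R^d$, $\nabla^2V$ is bounded, and $\|\nabla\mu(x)\|\le K\eps^{-2}(1+|x|)^\beta$ for all $x\in\R^d$.
\end{itemize}
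The size of $\nabla^2V$ will not enter any estimate. Put
\[
b=\mu-\nabla V,\qquad A(x)=\kappa x+b(0)-b(x).
\]
Then \eqref{sde} reads $dX_t=b(X_t)\,dt+dW_t$, the mapping $A$ is monotone and $A(0)=0$.

Let $\cH=\{2^{-j}\colon j=m,\dots,2m\}$. By a dyadic interval we mean an interval $[kh,(k+1)h]\subset[0,1]$ with $k\in\N_0$ and $h\in\cH$. Let $\Lambda\ge1$. We call $h\in\cH$ \emph{admissible at} $x\in\R^d$ if
\begin{equation}\label{adm}
|A(x)|\le\eps/h\qquad\text{and}\qquad\osc\bigl(A,B(x,\Lambda\sqrt h)\bigr)\le\theta_h:=\eps^2h^{-3/2}.
\end{equation}
Since $h\ge\eps^2$ we have
\begin{equation}\label{scales}
\theta_h\le\eps/h\le h^{-1/2}.
\end{equation}

The method starts with $\tau_0=0$. Given $\tau_0,\dots,\tau_i$, put
\[
\cG_i=\sigma(W_{\tau_0},\dots,W_{\tau_i}),\qquad \Xh_i=\EE[X_{\tau_i}\,|\,\cG_i].
\]
If $\tau_i<1$, let $h_i$ be the largest $h\in\cH$ such that $\tau_i\in h\N_0$ and $h$ is admissible at $\Xh_i$. If there is no such $h$, let $h_i=\eps^2$. Put $\tau_{i+1}=\tau_i+h_i$. If $\tau_i=1$, put $\tau_{i+1}=1$.

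The site $\tau_{i+1}$ is $\cG_i$-measurable. The method uses $N=\min\{i\colon\tau_i=1\}\le\eps^{-2}$ evaluations of $W$, and its output is $\Xh_N$. Its \emph{steps} $[\tau_i,\tau_{i+1}]$, $i<N$, are dyadic intervals.

\begin{theorem}\label{Thm1}
There exist $a,c\in(0,\infty)$, depending only on $\kappa$ and $\beta$, with the following property. If ($\mu$1), ($\mu$2), (V) and (S) hold and $\Lambda=L^a$, then
\begin{equation}\label{err}
\Bigl\|\max_{i\le N}|X_{\tau_i}-\Xh_i|\Bigr\|_m\le L^c\cdot\eps
\end{equation}
and
\begin{equation}\label{cost}
\EE[N]\le L^c\cdot\eps^{-1}.
\end{equation}
\end{theorem}

We prove this in Section~\ref{Proofs}.

\section{An adaptive strong order 1 method for SDEs with singular monotone drift}\label{General}

Now assume only ($\mu$1), ($\mu$2) and (V). A solution of \eqref{sde} is a continuous adapted process $X$ with values in the closure of $\{V<\infty\}$ such that
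\[
X_t=x_0+\int_0^t\mu(X_s)\,ds-\eta_t+W_t.
\]
Here $\eta$ is continuous and of finite variation, and $\langle X_t-y,d\eta_t-y^*dt\rangle$ is a nonnegative measure whenever $y^*\in\partial V(y)$. We use the following facts from \cite{C98}, \cite{AR97} and \cite[Chapter 4]{PR14}.
\begin{itemize}
\item[(F1)] For two pairs $(X,\eta)$, $(X',\eta')$ with the latter property, $\langle X_t-X'_t,d\eta_t-d\eta'_t\rangle$ is a nonnegative measure.
\item[(F2)] If $\mu$ is Lipschitz continuous, then \eqref{sde} has a unique strong solution. As $\lambda\downarrow0$, it is the limit in probability, uniformly on $[0,1]$, of the solutions obtained by replacing $V$ by $V_\lambda(x)=\min_y\bigl(V(y)+|x-y|^2/(2\lambda)\bigr)$.
\end{itemize}
The function $V_\lambda$ is convex, $0\le V_\lambda\le V$, and $\nabla V_\lambda$ is Lipschitz continuous with constant $1/\lambda$.

\begin{lemma}\label{mom}
Every solution of \eqref{sde} satisfies, for all $u>0$ and $p\ge1$,
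\[
\PP\Bigl(\sup_{t\le1}|X_t|>L^c+e^\kappa u\Bigr)\le2e^{-u^2/2},\qquad \Bigl\|\sup_{t\le1}|X_t|\Bigr\|_p\le L^c\sqrt p.
\]
\end{lemma}

\begin{proof}
By (V) there is $y^*\in\partial V(0)$, and $|y^*|\le K^2$. Hence $\langle X_t,d\eta_t\rangle\ge-K^2|X_t|\,dt$. Moreover $\langle x,\mu(x)\rangle\le\kappa|x|^2+K|x|$. By It\^o's formula, $\psi_t=(1+|X_t|^2)^{1/2}$ satisfies
\[
d\psi_t\le(\kappa\psi_t+K+K^2+d)\,dt+\psi_t^{-1}\langle X_t,dW_t\rangle.
\]
The martingale part has quadratic variation at most $1$. Gronwall's lemma and the exponential martingale inequality give the first claim, which implies the second.
\end{proof}

Starting from the case $\mu=0$, Girsanov's theorem and this a priori bound give a weak solution of \eqref{sde}. Pathwise uniqueness follows from (F1) and ($\mu$1). So \eqref{sde} has a unique strong solution $X$ by the Yamada-Watanabe theorem.

\begin{theorem}\label{Thm2}
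There exists $c\in(0,\infty)$, depending only on $\kappa$ and $\beta$, with the following property. If ($\mu$1), ($\mu$2) and (V) hold, then for every integer $m\ge2$ there is an adaptive method $\Xh$ with increasing sites such that
\[
\|X_1-\Xh\|_m\le(d+K+m)^c\cdot2^{-m}\qquad\text{and}\qquad\EE[N]\le(d+K+m)^c\cdot2^m.
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be the convolution of the uniform density on $B(0,1/2)$ with a smooth even probability density supported in $B(0,1/2)$. Then $\int|\nabla\varphi|\le2d$. Put $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ and $\widetilde\mu=\mu*\varphi_{\eps^2}$. The mapping $\widetilde\mu$ satisfies ($\mu$1), and it satisfies ($\mu$2) and its part of (S) with $K$ replaced by $\widetilde K=2^{\beta+1}dK$. Averaging ($\mu$1) gives
\[
\langle x-y,\mu(x)-\widetilde\mu(y)\rangle\le\kappa(|x-y|+\eps^2)^2+2\eps^2K(2+|x|+|y|)^\beta.
\]
Let $X'$ solve \eqref{sde} with $(\widetilde\mu,V)$. By (F1) and Gronwall's lemma,
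\[
|X_1-X_1'|^2\le c\,\eps^2K\Bigl(2+\sup_{t\le1}|X_t|+\sup_{t\le1}|X'_t|\Bigr)^\beta,
\]
so $\|X_1-X_1'\|_m\le L^c\eps$ by Lemma~\ref{mom}.

Let $X^\lambda$ solve \eqref{sde} with $(\widetilde\mu,V_\lambda)$. Lemma~\ref{mom} holds for $X^\lambda$ uniformly in $\lambda$, and $\widetilde\mu$ is locally Lipschitz continuous. By (F2) and localization, $X_1^\lambda\to X'_1$ in probability, and hence in $L_m$. Fix $\lambda$ with $\|X^\lambda_1-X'_1\|_m\le\eps$.

Finally let $\widetilde V=V_\lambda*\varphi_\delta$ with $\delta=\eps\min(1,\lambda)$. This function is smooth and convex, has a bounded Hessian, and satisfies $0\le\widetilde V\le V+1$ and $|\nabla\widetilde V-\nabla V_\lambda|\le\eps$. By monotonicity, the solution $\widetilde X$ of \eqref{sde} with $(\widetilde\mu,\widetilde V)$ satisfies $|\widetilde X_1-X^\lambda_1|\le e^\kappa\eps$.

Thus $\|X_1-\widetilde X_1\|_m\le L^c\eps$. The pair $(\widetilde\mu,\widetilde V)$ satisfies all assumptions of Theorem~\ref{Thm1} with $\widetilde K\le L^c$ in place of $K$. The method of Section~\ref{Smooth}, applied to $\widetilde X$, has the required properties.
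\end{proof}

Let $e_{n,p}$ be the infimum of $\|X_1-\Xh\|_p$ over all adaptive methods with $\EE[N]\le n$.

\begin{cor}\label{Cor1}
For $p\in[1,\infty)$ there exists $c$, depending only on $\kappa$, $\beta$ and $p$, such that for all $d,n\in\N$ and $K\ge2$,
\[
\frac1{12(n+1)}\le\sup e_{n,p}\le\frac{(d+K+\log n)^c}{n}.
\]
The supremum is taken over all $(\mu,V,x_0)$ that satisfy ($\mu$1), ($\mu$2) and (V).
\end{cor}

\begin{proof}
With $c$ from Theorem~\ref{Thm2}, take the largest $m\ge\max(2,p)$ with $(d+K+m)^c2^m\le n$. Then $m\le\log_2n$ and $2^{-m}\le2(d+K+m+1)^c/n$, which gives the upper bound. If there is no such $m$, then $n$ is bounded by a power of $d+K$, and $\Xh=0$ suffices by Lemma~\ref{mom}.

The lower bound is classical, cf.~\cite{MG04,HHMG19}. Take $V=0$, $\mu(x)=-x$ and $x_0=0$, so that $X_1=W_1-\int_0^1e^{t-1}W_t\,dt$. Given the observations and $W_1$, the path $W$ consists of independent Brownian bridges on at most $N+1$ intervals, of lengths $h_i$. So the first coordinate of $X_1$ is conditionally Gaussian with variance at least $\sum_ih_i^3/(12e^2)\ge(N+1)^{-2}/(12e^2)$. By Jensen's inequality, the $L_1$-error is at least $\sqrt{2/\pi}\,/(\sqrt{12}\,e\,(n+1))\ge1/(12(n+1))$.
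\end{proof}

\section{Proof of Theorem~\ref{Thm1}}\label{Proofs}

In this section ($\mu$1), ($\mu$2), (V) and (S) are in force. No constant $c$ below depends on $\Lambda$. We will need $\Lambda\ge L^c$ for finitely many such constants, and this determines $a$.

We first outline the argument. Let $J_{s,T}$ be the Jacobian of the flow from time $s$ to time $T$, divided by $e^{\kappa(T-s)}$. By the Poincar\'e inequality, the squared error at time $T$ is controlled by $\sum_I\var_I(J_{\cdot,T})$, summed over the steps $I$. On an admissible step of length $h$ we expect $h\int_I\|\nabla A\|\,dt\le L^c\eps^2$. Then $\var_I(J_{\cdot,T})$ is essentially at most $L^c\eps^2$ times the change of $|J_{\cdot,T}|^2$ over $I$. By monotonicity these changes add up to at most $d$, however many steps there are.

This argument fails for steps of length $\eps^2$, on which $\nabla A$ is not controlled. Indeed, a product of slowly turning projections can rotate a vector with almost no loss of length. Section~\ref{Jac} shows that along a reversible diffusion such rotations cost only a logarithmic factor. The same estimate handles the steps that were chosen from an inaccurate value $\Xh_i$.

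Section~\ref{Mon} contains the facts on monotone mappings that we need, and Section~\ref{Occ} the occupation time estimates. The bounds \eqref{err} and \eqref{cost} are derived in Sections~\ref{Conv} and~\ref{Cost}.

We use the Gaussian Poincar\'e inequality in the form of Maurey and Pisier \cite[Chapter 2]{Pi86}. If $F\colon\R^k\to\R^d$ has a bounded continuous derivative, $\zeta,\zeta'$ are independent standard normal vectors and $p\ge1$, then
\begin{equation}\label{pisier}
\|F(\zeta)-F(\zeta')\|_p\le\tfrac\pi2\|\nabla F(\zeta)\zeta'\|_p\le2\sqrt p\,\|\nabla F(\zeta)\|_p.
\end{equation}

\subsection{Properties of monotone mappings}\label{Mon}

The first two lemmas are Gaussian versions, with polynomial dependence on $d$, of known local estimates. The use of Minty's parametrization together with the area formula goes back to \cite{AA99}.

\begin{lemma}\label{minty}
Let $G\colon\R^d\to\R^d$ be monotone and continuously differentiable, let $v\in\R^d$ and $\theta>0$, and put $f=\|\nabla G\|\cdot1_{\{|G-v|\le\theta\}}$. Then $P_tf\le e\,\theta\sqrt{d/t}$ for all $t>0$.
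\end{lemma}

\begin{proof}
Put $s=\sqrt{t/d}$, $\lambda=s/\theta$ and $T(y)=y+\lambda(G(y)-v)$. By monotonicity, $T$ is injective and $|\nabla T\,z|^2\ge|z|^2+\lambda^2|\nabla G\,z|^2$. So all singular values of $\nabla T$ are at least $1$, and $|\det\nabla T|\ge\lambda\|\nabla G\|$.

Fix $x$ and let $\psi(z)=\sup_{|u|\le s}\gamma_t(z+u-x)$. If $|G(y)-v|\le\theta$ then $\gamma_t(y-x)\le\psi(T(y))$. Hence
\[
\lambda P_tf(x)\le\int\psi(T(y))\,|\det\nabla T(y)|\,dy\le\int\psi(z)\,dz.
\]
Since $(r-s)_+^2\ge\frac d{d+1}r^2-ds^2$ for $r\ge0$, the last integral is at most $(1+1/d)^{d/2}e^{1/2}\le e$.
\end{proof}

\begin{lemma}\label{osc}
Let $G\colon\R^d\to B(0,w)$ be measurable and monotone, and let $r>0$. Then there is a bounded Lipschitz continuous function $f\ge0$ such that for all $x\in\R^d$ and $t\ge0$,
\[
\osc(G,B(x,r))\le rf(x),\qquad P_tf(x)\le L^cw/\sqrt{t+r^2}.
\]
\end{lemma}

\begin{proof}
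The function $g(x)=\EE|G(x+r\zeta)-G(x+r\zeta')|$ is bounded and Lipschitz continuous. If $G$ is smooth with bounded derivative, then $g\le2r\sqrt d\,P_{r^2}\|\nabla G\|$ by \eqref{pisier}, and Lemma~\ref{minty} gives
\[
P_tg\le6dwr/\sqrt{t+r^2}.
\]
By mollification and dominated convergence this bound holds for general $G$.

Let $v=\EE[G(x+r\zeta)]$ and $y\in B(x,r)$. Choose a unit vector $u$ with $G(y)-v=|G(y)-v|\,u$. The event $\{2\le\langle u,\zeta\rangle\le3,\ |\zeta|^2\le2d+9\}$ has probability at least $1/100$. On this event $z=x+r\zeta$ satisfies $\langle u,z-y\rangle\ge r$ and $|z-y|\le5r\sqrt d$, so that
\[
5r\sqrt d\,|G(z)-v|\ge\langle G(z)-v,z-y\rangle\ge\langle G(y)-v,z-y\rangle\ge r|G(y)-v|.
\]
Since $\EE|G(z)-v|\le g(x)$, we get $|G(y)-v|\le500\sqrt d\,g(x)$. Take $f=1000\sqrt d\,g/r$.
\end{proof}

\begin{lemma}\label{trunc}
For every $w>0$ there is a measurable monotone mapping $G\colon\R^d\to B(0,w)$ such that $G(x)=A(x)$ whenever $|A(x)|\le w$ or $|G(x)|<w$.
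\end{lemma}

\begin{proof}
For $s\ge0$ let $A_s$ be the Yosida approximation of $A$, i.e.~$y=A_s(x)$ is the unique solution of $y=A(x-sy)$. It is continuous in $(s,x)$, $A_0=A$, and $|A_s(x)|\le|x|/s$ since $A(0)=0$. Put $G(x)=A_s(x)$ with the smallest $s=s(x)\ge0$ such that $|A_s(x)|\le w$. If $s(x)>0$ then $|G(x)|=w$. This gives all claims except monotonicity. For two points $x,x'$ with parameters $s,s'$ and values $y,y'$, the monotonicity of $A$ yields
\[
\langle x-x',y-y'\rangle\ge s\langle y,y-y'\rangle+s'\langle y',y'-y\rangle\ge0.\qedhere
\]
\end{proof}

\subsection{Occupation time estimates}\label{Occ}

For the analysis we perturb the initial value. Let $\xi$ be independent of $W$ and uniformly distributed on
\[
D=(1-\eps)x_0+B(0,\eps/K),
\]
and let $U$ solve $dU_t=b(U_t)\,dt+dW_t$ with $U_0=\xi$. By convexity, $|x|\le K$ and $V(x)\le K$ on $D$, so Lemma~\ref{mom} applies to $U$. By monotonicity,
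\begin{equation}\label{shift}
\sup_{t\le1}|U_t-X_t|\le2e^\kappa K\eps.
\end{equation}

We call an event \emph{negligible} if its probability is at most $2^{-L^2}$. Since $L\ge m+3$, a union of at most $2^{6m}$ negligible events has probability at most $2^{-m^2}=\eps^m$. Note that there are fewer than $2^{2m+1}$ dyadic intervals.

\begin{lemma}\label{apriori}
There is $R\in[1,L^c]$ such that the complement of
\[
\Omega_0=\Bigl\{\sup_{t\le1}|U_t|\le R,\ \int_0^1|b(U_t)|\,dt\le R\Bigr\}
\]
is negligible. On $\Omega_0$ we have $|A(U_t)+b(U_t)|\le L^c$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
For $|y|\le1/K$ we have $K\ge V(y)-V(x)\ge\langle\nabla V(x),y-x\rangle$. Hence $\langle x,\nabla V(x)\rangle\ge|\nabla V(x)|/K-K$, and It\^o's formula for $|U_t|^2/2$ gives
\[
\frac1K\int_0^1|\nabla V(U_t)|\,dt\le K+K^2+d+\int_0^1\langle U_t,\mu(U_t)\rangle\,dt+\int_0^1\langle U_t,dW_t\rangle.
\]
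The first claim follows from Lemma~\ref{mom}, ($\mu$2) and the exponential martingale inequality. For the second, use $A(x)+b(x)=\kappa x+b(0)$ and $|b(0)|\le K+K^2$.
\end{proof}

\begin{lemma}\label{occup}
Let $\theta>0$ and let $f\ge0$ be Lipschitz continuous with $f\le\theta\eps^{-2}$ and $P_tf\le\theta/\sqrt t$ for $t\in(0,1]$. Then on $\Omega_0$, outside a negligible event,
\[
\int_0^1f(U_t)\,dt\le L^c\theta.
\]
\end{lemma}

\begin{proof}
The function $\psi=\int_0^1P_tf\,dt$ is twice continuously differentiable, $0\le\psi\le2\theta$ and $\frac12\tr\nabla^2\psi=P_1f-f$. From $|\nabla P_tg|\le t^{-1/2}\sup|g|$ and $P_t=P_{t/2}P_{t/2}$ we get
\[
|\nabla P_tf|\le\min\bigl(\theta\eps^{-2}t^{-1/2},\,2\theta/t\bigr).
\]
Splitting the integral at $t=\eps^4$ gives $|\nabla\psi|\le8m\theta$. By It\^o's formula, on $\Omega_0$,
\[
\int_0^1f(U_t)\,dt\le3\theta+8m\theta R+\int_0^1\langle\nabla\psi(U_t),dW_t\rangle.
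\]
The last term exceeds $16m\theta L$ with probability at most $e^{-2L^2}$.
\end{proof}

Put $M=\nabla A$, and let $M^{\rm s}\ge0$ and $M^{\rm a}$ be its symmetric and antisymmetric parts. As $\nabla^2V$ is symmetric, $\|M^{\rm a}\|\le\|\nabla G\|$ for the monotone mapping $G(x)=\kappa x-\mu(x)$. On $B(0,R+1)$ we have $|G|\le L^c$ and $\|\nabla G\|\le L^c\eps^{-2}$. Apply Lemmas~\ref{minty} and~\ref{occup} to $\chi\|\nabla G\|$, where $\chi$ is Lipschitz continuous with $1_{B(0,R)}\le\chi\le1_{B(0,R+1)}$. We obtain that on $\Omega_0$, outside a negligible event,
\begin{equation}\label{curl}
\int_0^1\|M^{\rm a}(U_t)\|\,dt\le L^c.
\end{equation}

We will use the following consequence of Girsanov's theorem and the Cauchy-Schwarz inequality. Let $Y^1,Y^2$ be nonexploding diffusions with noise $dW$, smooth drifts $b_1,b_2$ and the same initial law. If $E$ is a measurable set of paths $y$ on which $\int|b_1-b_2|^2(y_t)\,dt\le\alpha$, then
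\begin{equation}\label{girs}
\PP(Y^1\in E)\le e^{\alpha/2}\,\PP(Y^2\in E)^{1/2}.
\end{equation}

\begin{lemma}\label{local}
Let $I=[s,s+h]$ be a dyadic interval. On $\Omega_0$, outside a negligible event, the following holds. If $|A(U_t)|\le2h^{-1/2}$ and $|A(U_t)-A(U_s)|\le\theta_h$ for all $t\in I$, then
\[
h\int_I\|M(U_t)\|\,dt\le L^c\eps^2.
\]
\end{lemma}

\begin{proof}
Condition on $U_s=y$ and put $f=\|M\|\cdot1_{\{|A-A(y)|\le\theta_h\}}$. On $\Omega_0$ the hypotheses imply that $\|M(U_t)\|=f(U_t)$ on $I$ and $\int_I|b(U_t)|^2dt\le L^c$. By Lemma~\ref{minty},
\[
\sup_x\int_0^hP_tf(x)\,dt\le\alpha:=2e\,\theta_h\sqrt{dh}=2e\sqrt d\,\eps^2/h.
\]
Khasminskii's lemma \cite{K59} gives $\EE\exp\bigl(\frac1{2\alpha}\int_0^hf(y+W_t)\,dt\bigr)\le2$. We compare $U$ on $I$ with $y+W$ by means of \eqref{girs}. The probability that $\Omega_0$ occurs, the hypotheses hold and $\int_I\|M(U_t)\|\,dt>2\alpha u$ is then at most $e^{L^c}(2e^{-u})^{1/2}$. Take for $u$ a sufficiently large power of $L$.
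\end{proof}

\subsection{Time regularity of the Jacobian}\label{Jac}

Let $\nu$ be the probability measure with density proportional to $\exp(-2V(x)-|x|^2)$, and consider
\[
dY_t=-(\nabla V(Y_t)+Y_t)\,dt+dW_t,\quad t\ge0.
\]
This diffusion is reversible with respect to $\nu$. Its generator $\cL$, acting entrywise on $L_2(\nu;\R^{d\times d})$, is self-adjoint with Dirichlet form
\[
\cE(F,G)=\frac12\sum_{j=1}^d\int\langle\partial_jF,\partial_jG\rangle\,d\nu
\]
on the Sobolev space $H^1(\nu)$. We write $\cE(F)=\cE(F,F)$, and $\EE_\nu$ if $Y_0$ has law $\nu$.

Let $H\colon\R^d\to\R^{d\times d}$ be bounded and measurable with $S=(H+H^\top)/2\ge0$. Define matrix-valued processes by
\[
\partial_tZ_t=-H(Y_t)Z_t,\qquad \partial_t\Phi_{s,t}=-S(Y_t)\Phi_{s,t},\quad\Phi_{s,s}=\Id,
\]
where $(Y_0,Z_0)$ is independent of $W$ and $\|Z_0\|\le1$. Then $\|Z_t\|\le1$ and $\|\Phi_{s,t}\|\le1$ for $s\le t$. For $h\in\cH$ and $k\in\N_0$ put
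\[
\Theta_k=\frac1{h^2}\iint_{kh\le s\le t\le(k+1)h}|(\Phi_{s,t}-\Id)Z_s|^2\,ds\,dt\in[0,2d],\qquad\Sigma=\sum_{k<1/h}\Theta_k.
\]
The point of the next result is that the bounds do not depend on $H$ or $V$.

\begin{prop}\label{prop1}
\begin{itemize}
\item[(i)] If the law of $Y_0$ is bounded by $\varrho\,\nu$, then
\[
\EE[\Sigma]\le2d\log(1+\varrho/h)+12d.
\]
\item[(ii)] If $Y_0$ has law $\nu$, $j\in\N$ and $\alpha=4d\log(1+2^{j+1}/h^2)+26d$, then
\[
\PP(\Sigma\ge j\alpha)\le2^{-j}.
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a consequence of reversibility.} For $\Xi\in H^1(\nu)$ put $\cE_S(\Xi)=\cE(\Xi)+\int\langle\Xi,S\Xi\rangle\,d\nu$. This is the form of the self-adjoint operator $\Xi\mapsto S\Xi-\cL\Xi$. By the Feynman-Kac formula,
\[
e^{u(\cL-S)}\Xi(x)=\EE\bigl[\Phi_{0,u}^\top\Xi(Y_u)\,\big|\,Y_0=x\bigr].
\]
Using $\|\Phi_{0,u}\|\le1$ and the spectral theorem we obtain
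\[
\EE_\nu|\Phi_{0,u}\Xi(Y_0)-\Xi(Y_u)|^2\le2\int\bigl\langle\Xi,\Xi-e^{u(\cL-S)}\Xi\bigr\rangle\,d\nu\le2u\,\cE_S(\Xi).
\]
In the same way $\EE_\nu|\Xi(Y_0)-\Xi(Y_u)|^2\le2u\,\cE(\Xi)$. Therefore
\begin{equation}\label{onestep}
\EE_\nu|(\Phi_{0,u}-\Id)\Xi(Y_0)|^2\le8u\,\cE_S(\Xi).
\end{equation}

\emph{Step 2: entropy dissipation.} Define symmetric matrix-valued densities $Q_t$ by
\[
\EE\bigl[Z_tZ_t^\top1_E(Y_t)\bigr]=\int_EQ_t\,d\nu,\quad E\subset\R^d\text{ Borel}.
\]
Then $0\le Q_t\le\varrho\,\Id$ and $\int\tr Q_0\,d\nu\le d$. By the Feynman-Kac formula and the self-adjointness of $\cL$,
\begin{equation}\label{Qeq}
\partial_tQ_t=\cL Q_t-HQ_t-Q_tH^\top.
\end{equation}
The operator on the right is a bounded perturbation of $\cL$, so it generates an analytic semigroup. Thus $t\mapsto Q_t$ is continuous in $L_2(\nu)$, and for $t>0$ it is continuously differentiable with values in the domain of $\cL$. Taking traces in \eqref{Qeq} and integrating gives
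\begin{equation}\label{mass}
\int_0^1\!\!\int\tr(SQ_t)\,d\nu\,dt\le d/2.
\end{equation}

For $q\ge0$ let
\[
\ell(q)=\log(1+q/h),\qquad F(q)=\int_0^q\ell(r)\,dr,\qquad g(q)=\sqrt{q+h}-\sqrt h.
\]
If $P,Q\ge0$ have orthonormal eigenbases $(u_i)$, $(v_j)$ with eigenvalues $(p_i)$, $(q_j)$, then for any functions $\phi,\psi$,
\[
\langle\phi(P)-\phi(Q),\psi(P)-\psi(Q)\rangle=\sum_{i,j}(\phi(p_i)-\phi(q_j))(\psi(p_i)-\psi(q_j))\langle u_i,v_j\rangle^2.
\]
In particular, $Q\mapsto\ell(Q)$ and $Q\mapsto g(Q)$ are Lipschitz continuous, so $\ell(Q_t),g(Q_t)\in H^1(\nu)$ for $t>0$. Since $(g')^2=\ell'/4$, the Cauchy-Schwarz inequality gives $(g(p)-g(q))^2\le\frac14(p-q)(\ell(p)-\ell(q))$. Hence
\[
|g(P)-g(Q)|^2\le\tfrac14\langle P-Q,\ell(P)-\ell(Q)\rangle,
\]
and passing to difference quotients yields $\cE(g(Q_t))\le\frac14\cE(Q_t,\ell(Q_t))$. Because $S\ge0$ and $Q_t\ell(Q_t)\ge0$, equation \eqref{Qeq} now implies
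\[
\frac d{dt}\int\tr F(Q_t)\,d\nu=-\cE(Q_t,\ell(Q_t))-2\int\tr\bigl(SQ_t\ell(Q_t)\bigr)\,d\nu\le-4\,\cE(g(Q_t)).
\]
We have $0\le F(q)\le q\,\ell(\varrho)$ for $q\le\varrho$, and $g(q)^2\le q$. Together with \eqref{mass} this shows
\begin{equation}\label{entropy}
\int_0^1\cE_S(g(Q_t))\,dt\le\frac d4\log(1+\varrho/h)+\frac d2.
\end{equation}

\emph{Step 3: proof of (i).} Note that $0\le\sqrt q-g(q)\le\sqrt h$. By the Markov property and \eqref{onestep},
\[
\EE|(\Phi_{s,s+u}-\Id)Z_s|^2=\EE_\nu\bigl|(\Phi_{0,u}-\Id)Q_s(Y_0)^{1/2}\bigr|^2\le16u\,\cE_S(g(Q_s))+8dh.
\]
Integrating over $u\in[0,h]$ and $s\in[0,1]$ gives $\EE[\Sigma]\le8\int_0^1\cE_S(g(Q_s))\,ds+8d$. Now use \eqref{entropy}.

\emph{Step 4: proof of (ii).} For $i\in\N_0$ let
\[
\sigma_i=\inf\Bigl\{k\in\N_0\colon\sum_{l<k}\Theta_l\ge i\alpha\Bigr\},\qquad p_i=\PP(\sigma_i\le1/h).
\]
Each $h\sigma_i$ is a stopping time. Suppose that $p_i\ge2^{-j}$. On $\{\sigma_i\le1/h\}$ the variable $\sigma_i$ takes at most $2/h$ values, and every $Y_{kh}$ has law $\nu$. So the conditional law of $Y_{h\sigma_i}$ given this event is bounded by $\varrho\,\nu$ with $\varrho=2^{j+1}/h$.

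By the strong Markov property and (i), the conditional expectation of $\sum_{\sigma_i\le k<\sigma_i+1/h}\Theta_k$ is at most $(\alpha-2d)/2$. Since $\Theta_k\le2d$, this sum is at least $\alpha-2d$ if $\sigma_{i+1}\le1/h$. Hence $p_{i+1}\le p_i/2$ whenever $p_i\ge2^{-j}$. As the $p_i$ decrease, $p_j\le2^{-j}$.
\end{proof}

We transfer this to $U$. For $s\le t$ define $J_{s,t}$ by $\partial_tJ_{s,t}=-M(U_t)J_{s,t}$ and $J_{s,s}=\Id$. Then
\begin{equation}\label{Jprop}
\|J_{s,t}\|\le1,\qquad\partial_sJ_{s,t}=J_{s,t}M(U_s),\qquad J_{s,t}=J_{u,t}J_{s,u}\quad(s\le u\le t).
\end{equation}

\begin{prop}\label{prop2}
Let $h\in\cH$ and $T\in h\N\cap[0,1]$. On $\Omega_0$, outside a negligible event, \eqref{curl} implies
\[
\sum_{k<T/h}\var_{[kh,(k+1)h]}(J_{\cdot,T})\le L^ch.
\]
\end{prop}

\begin{proof}
Take $H=M^\top1_{B(0,R)}$ and $Z_0=\Id$. For a path $y$ let $\Sigma_T(y)=\sum_{k<T/h}\Theta_k$, where $Z$, $\Phi$ and $\Theta_k$ are computed along the reversed path $(y_{T-t})_{t\le T}$ in place of $Y$. If $Y_0$ has law $\nu$, then reversibility and Proposition~\ref{prop1}(ii) give $\PP(\Sigma_T(Y)\ge j\alpha)\le2^{-j}$.

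Recall that $V\ge0$, that $V(x)\le K$ and $|x|\le K$ on $D$, and note that $D$ has volume at least $(\eps/(K\sqrt d))^d$. So the law of $\xi$ is bounded by $e^{L^c}\nu$. On $B(0,R)$ the drifts of $U$ and $Y$ differ by $|\mu(x)+x|\le L^c$. By \eqref{girs},
\[
\PP\bigl(\Omega_0\cap\{\Sigma_T(U)\ge j\alpha\}\bigr)\le e^{L^c}2^{-j/2}.
\]
For a suitable $j\le L^c$ this event is negligible, and $j\alpha\le L^c$.

Along the reversed path of $U$ we have $Z_t=J_{T-t,T}^\top$ on $\Omega_0$, by \eqref{Jprop}. For $s\le t$ in $I_k=[kh,(k+1)h]$, variation of constants gives
\[
|Z_t-Z_s|\le|(\Phi_{s,t}-\Id)Z_s|+\sqrt d\,r_k,\qquad r_k=\int_{I_k}\|M^{\rm a}(U_{T-u})\|\,du.
\]
Hence $\var_{I_k}(Z)\le2h\Theta_k+dh\,r_k^2$. Sum over $k$ and use $\sum_kr_k^2\le(\sum_kr_k)^2\le L^c$.
\end{proof}

\subsection{Convergence analysis}\label{Conv}

Let $\Omega_1\subset\Omega_0$ be the event on which \eqref{curl} holds and on which, for every dyadic interval $I=[s,s+h]$, we have the implication in Lemma~\ref{local}, the bound of Proposition~\ref{prop2} with $T=s+h$, and
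\begin{equation}\label{Winc}
\sup_{t\in I}|W_t-W_s|\le L^c\sqrt h.
\end{equation}
For suitable $c$ its complement is a union of at most $2^{6m}$ negligible events, so $\PP(\Omega_1^c)\le\eps^m$. Put
\[
\Delta=\max_{i\le N}|U_{\tau_i}-\Xh_i|.
\]
By Lemma~\ref{mom}, $\|\Delta\|_m<\infty$. In view of \eqref{shift} it suffices to show $\|\Delta\|_m\le L^c\eps$.

\emph{Step 1: the Poincar\'e inequality.} Fix $i\le\eps^{-2}$ and write $T=\tau_i$. The sites take finitely many values, and each is determined by the earlier observations. Therefore, given $\cG_i$ and $\xi$, the path $W|_{[0,T]}$ is the piecewise linear interpolant of the observations plus independent Brownian bridges on the steps.

Expand the bridges as a uniformly convergent L\'evy-Ciesielski series $\sum_k\zeta_ke_k$. The $\zeta_k$ are independent standard normal variables. The $e_k'$ form an orthonormal basis of the functions in $L_2([0,T];\R^d)$ with mean zero on every step. The value $U_T$ depends continuously on the driving path. Since $\nabla b=\kappa\,\Id-M$, its derivative in direction $e_k$ is $\int_0^Te^{\kappa(T-s)}J_{s,T}\,e_k'(s)\,ds$. By Parseval's identity, the squared norms of these derivatives add up to
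\[
\Gamma_i^2=\sum_{\text{steps }I\subset[0,T]}\var_I\bigl(e^{\kappa(T-\cdot)}J_{\cdot,T}\bigr)\le e^{2\kappa}d.
\]
Apply \eqref{pisier} conditionally to $\zeta_1,\dots,\zeta_k$ and let $k\to\infty$. Fatou's lemma and Jensen's inequality give
\[
\bigl\|U_{\tau_i}-\EE[U_{\tau_i}\,|\,\cG_i,\xi]\bigr\|_m\le2\sqrt m\,\|\Gamma_i\|_m.
\]
Moreover $\Xh_i=\EE[X_{\tau_i}\,|\,\cG_i,\xi]$, so $|\EE[U_{\tau_i}\,|\,\cG_i,\xi]-\Xh_i|\le L^c\eps$ by \eqref{shift}. There are at most $5^m$ indices $i$, and hence
\begin{equation}\label{Delta}
\|\Delta\|_m\le L^c\eps+10\sqrt m\,\max_i\|\Gamma_i\|_m.
\end{equation}
Finally, since all steps have length at most $\eps$,
\begin{equation}\label{Gamma}
\Gamma_i^2\le2e^{2\kappa}\Bigl(\kappa^2d\,\eps^2+\sum_{\text{steps }I\subset[0,T]}\var_I(J_{\cdot,T})\Bigr).
\end{equation}
We estimate the last sum pathwise on $\Omega_1$. Call a step of length $h$ \emph{long} if $h>\eps^2$ and $\Lambda\sqrt h\ge2\Delta$, and \emph{short} otherwise.

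\emph{Step 2: long steps.} Let $I=[s,s+h]\subset[0,T]$ be a long step with $s=\tau_l$. Then $h$ is admissible at $\Xh_l$. By \eqref{adm} and \eqref{scales}, on the ball $B=B(\Xh_l,\Lambda\sqrt h)$ we have $|A|\le2h^{-1/2}$ and $\osc(A,B)\le\theta_h$. Furthermore $|U_s-\Xh_l|\le\Lambda\sqrt h/2$.

As long as $U$ stays in $B$, Lemma~\ref{apriori} and \eqref{Winc} give $|U_t-U_s|\le L^c\sqrt h$ for $t\in I$. If $a$ is large enough this is less than $\Lambda\sqrt h/2$, so $U$ stays in $B$ throughout $I$. By Lemma~\ref{local},
\[
h\int_I\|M(U_t)\|\,dt\le L^c\eps^2.
\]
We omit the argument $U_t$. By \eqref{Jprop} and the Cauchy-Schwarz inequality,
\begin{align*}
\var_I(J_{\cdot,T})&\le h\Bigl(\int_I|J_{t,T}M|\,dt\Bigr)^2\\
&\le2h\int_I\|M\|\,dt\cdot\int_I\Bigl(\bigl|J_{t,T}(M^{\rm s})^{1/2}\bigr|^2+d\,\|M^{\rm a}\|\Bigr)\,dt.
\end{align*}
Since $\partial_t|J_{t,T}|^2=2|J_{t,T}(M^{\rm s})^{1/2}|^2$, we have $\int_0^T|J_{t,T}(M^{\rm s})^{1/2}|^2dt\le d/2$. Together with \eqref{curl} this shows that the long steps contribute at most $L^c\eps^2$ to the sum in \eqref{Gamma}.

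\emph{Step 3: short steps.} If there are short steps in $[0,T]$, let $h$ be their largest length. Then $h\le\max(\eps^2,4\Delta^2/\Lambda^2)$. Let $T'$ be the largest multiple of $h$ in $[0,T]$. Every short step lies either in $[T',T]$ or in a dyadic interval of length $h$ contained in $[0,T']$.

The steps of the first kind contribute at most $dh$. For those of the second kind we use $J_{\cdot,T}=J_{T',T}J_{\cdot,T'}$ with $\|J_{T',T}\|\le1$, and the superadditivity of $I\mapsto\var_I$. By Proposition~\ref{prop2} they contribute at most
\[
\sum_{k<T'/h}\var_{[kh,(k+1)h]}(J_{\cdot,T'})\le L^ch.
\]

\emph{Step 4: conclusion.} By Steps 2 and 3, $\Gamma_i\le L^c(\eps+\Delta/\Lambda)$ on $\Omega_1$. On the complement we use $\Gamma_i\le e^\kappa\sqrt d$ and $\PP(\Omega_1^c)^{1/m}\le\eps$. So \eqref{Delta} yields
\[
\|\Delta\|_m\le L^{c_0}\bigl(\eps+\|\Delta\|_m/\Lambda\bigr)
\]
with a constant $c_0$ that does not depend on $\Lambda$. For $\Lambda\ge8L^{c_0}$ we conclude that
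\begin{equation}\label{final}
\|\Delta\|_m\le2L^{c_0}\eps,
\end{equation}
which proves \eqref{err}.

\subsection{Cost analysis}\label{Cost}

Call a dyadic interval \emph{split} if it has a site $\tau_i$ in its interior. The steps arise from the $\eps^{-1}$ dyadic intervals of length $\eps$ by repeated bisection, so
\begin{equation}\label{count}
N=\eps^{-1}+\#\{\text{split intervals}\}.
\end{equation}
If $[s,s+h]$ is split, then $h>\eps^2$, $s=\tau_l$ for some $l$, and $h_l<h$. Hence $h$ is not admissible at $\Xh_l$.

Fix $h\in\cH$ with $h>\eps^2$, and put $r=\Lambda\sqrt h$ and $w=\eps/h$. Let $G$ be given by Lemma~\ref{trunc}, and let $f$ be given by Lemma~\ref{osc} for $G$ and the radius $2r$. Since $r\ge\eps$, Lemma~\ref{occup} shows that on $\Omega_0$, outside a negligible event,
\begin{equation}\label{focc}
\int_0^1f(U_t)\,dt\le L^cw.
\end{equation}

We claim that if $h$ is not admissible at $y$ and $|x-y|\le r$, then
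\begin{equation}\label{witness}
1\le\frac{2|A(x)|}w+\frac{8rf(x)}{\theta_h}.
\end{equation}
Otherwise $|G(x)|=|A(x)|<w/2$ and $\osc(G,B(x,2r))<\theta_h/4\le w/4$. Then $|G|<w$ on $B(x,2r)$, so $G=A$ on this ball. As it contains $B(y,r)$, the step size $h$ would be admissible at $y$.

Let $\Omega_2$ be the part of $\Omega_1$ on which $\Delta\le\Lambda\eps/2$ and \eqref{focc} holds for all $h$. By \eqref{final} and Markov's inequality, $\PP(\Delta>\Lambda\eps/2)\le(4L^{c_0}/\Lambda)^m\le\eps$. Hence $\PP(\Omega_2^c)\le3\eps$.

On $\Omega_2$, consider a split interval $I=[\tau_l,\tau_l+h]$. We have $|U_{\tau_l}-\Xh_l|\le r/2$, and the bound in \eqref{Winc} is at most $r/4$ if $a$ is large enough. So either $\int_I|b(U_t)|\,dt>r/4$, or $|U_t-\Xh_l|\le r$ for all $t\in I$. In the second case \eqref{witness} holds with $x=U_t$ for all $t\in I$. In both cases
\[
1\le\int_I\Bigl(\frac{4|b(U_t)|}r+\frac{2|A(U_t)|}{hw}+\frac{8rf(U_t)}{h\theta_h}\Bigr)\,dt.
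\]
We sum over $I$ and use Lemma~\ref{apriori} and \eqref{focc}. The number of split intervals of length $h$ is at most
\[
L^c\Bigl(\frac1r+\frac1{hw}+\frac{rw}{h\theta_h}\Bigr)\le L^c\cdot\frac{2+\Lambda}\eps.
\]
There are $m$ values of $h$, and $N\le\eps^{-2}$ always. By \eqref{count},
\[
\EE[N]\le\bigl(1+mL^c(2+\Lambda)+3\bigr)\cdot\eps^{-1}.
\]
Since $\Lambda=L^a$, this is \eqref{cost}, and Theorem~\ref{Thm1} is proven. \qed

\end{document}
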